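# The optimal tail inequality for tangent sequences and best constants in symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be the maximal partial sum of an adapted sequence of random variables, and let $V$ be that of its decoupled version. The tail of $U$ is known not to be dominated by the tail of $V$. We prove that, nevertheless,
$$\mathbb P(U>x+Ch)^2\le C\,\mathbb P(U>x)\,\mathbb P(V>h)\qquad(x,h\ge0),$$
for real variables and in every Banach space with the decoupling property. We also show that this estimate is optimal for every prescribed distribution. Consequently, the best decoupling constant in an arbitrary symmetric space is equivalent to the best constant in an explicit inequality for decreasing functions. We characterize the Orlicz, Lorentz and Marcinkiewicz spaces in which decoupling holds, and we find the order of the best constant in Rosenthal's inequality for martingales in every symmetric space.

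## 1. Introduction

Let $(d_k)_{k\ge1}$ be a sequence of random variables adapted to a filtration $(\mathcal F_k)_{k\ge0}$, and let $(e_k)$ be its decoupled version. Thus, given the whole filtration, the $e_k$ are independent, and $e_k$ has the conditional law of $d_k$ given $\mathcal F_{k-1}$ (see Section 2.2). Put
$$U=\sup_n\Big|\sum_{k\le n}d_k\Big|,\qquad V=\sup_n\Big|\sum_{k\le n}e_k\Big|.\tag{1}$$
For a symmetric Banach function space $X$ on $[0,1]$, let $D_X\le\infty$ be the best constant in the decoupling inequality
$$\|U\|_X\le D_X\|V\|_X.\tag{2}$$
This inequality is the standard means of carrying estimates for independent sums over to martingales and other dependent sums. For $X=L_p$ it goes back to [21, 9, 18], and Hitczenko [11] proved that $\sup_{p\ge1}D_{L_p}<\infty$. Hitczenko and Montgomery-Smith [12] extended (2) to certain classes of Orlicz and other symmetric spaces. Adapting an example of Talagrand, they also showed that no single constant serves all Orlicz spaces. In particular, the tail comparison $\mathbb P(U>Cx)\le C\,\mathbb P(V>x)$ is false.

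For independent summands the situation is much better understood. The best constant in Rosenthal's inequality [20] has order $p/\ln(p+1)$ [16]. Astashkin and Sukochev [1] showed that the best constant in its extension to a symmetric space $X$, due to Johnson and Schechtman [15], is equivalent to the norm of the Kruglov operator in $X$. Their theorem rests on a single pointwise inequality between decreasing rearrangements. To our knowledge, no optimal inequality of this kind has been found for (2), and the spaces with $D_X<\infty$ have not been described, even among Orlicz spaces.

This paper solves both problems. The part of the Kruglov operator is played by the oscillation
$$f^\sharp(t)=\sup_{t<s\le1}\big(f^*(s)-f^*(s^2/t)\big),\qquad 0<t<1,\tag{3}$$
where $f^*$ is the decreasing rearrangement of $|f|$, equal to zero on $[1,\infty)$. In Section 3 we prove the inequality stated in the abstract, which in terms of rearrangements reads
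$$U^\sharp(t)\le C\,V^*(t/C).\tag{4}$$
We then prove its converse. For every $f$ there is an adapted sequence for which $U$ is at least as large as $f$ and $V$ is no larger than $f^\sharp$, up to universal constants and dilations. Hence
$$D_X\asymp\sup_f\frac{\|f\|_X}{\|f^\sharp\|_X}$$
for every symmetric space. We also obtain an explicit formula for the largest possible quantile of $U$, given the distribution of $V$. It shows that tail comparison fails by exactly a factor $\ln\ln(1/t)$ at probability level $t$.

In Section 4 we evaluate the supremum above in the classical families of spaces. For example, (2) holds in the Orlicz space $L_\Phi$ if and only if, for some $L>1$ and all large $x$,
$$\frac{\Phi(x)}{\Phi(x/2)}\le\Big(\frac{\Phi(Lx)}{\Phi(x)}\Big)^{L}.\tag{5}$$
Section 5 contains the martingale counterpart of the main theorem of [1].

Several ideas come from earlier work. Lemma 2 is the usual stopping and truncation argument of [18]. For real variables, good-$\lambda$ inequalities involving conditional moments of the decoupled sum appear in [11, 12], and de la Peña [7] found a Cauchy–Schwarz relation between the two Laplace transforms. We prove (4) by a change of measure, as in lower bounds for large deviations; this makes it available in Banach spaces. The converse is a multiscale development of Talagrand's example. Estimates for differences of rearrangements were used in harmonic analysis by Bagby and Kurtz [3]. We make no attempt to optimize the universal constants.

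## 2. Preliminaries

### 2.1. Symmetric function spaces

We refer to [17] for the facts in this subsection. For a random variable $f$ and $t>0$, put $f^*(t)=\inf\{x\ge0:\mathbb P(|f|>x)\le t\}$.

A Banach function space $X$ on $[0,1]$ is *symmetric* if $f\in X$ and $g^*\le f^*$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$. We assume $\|\chi_{[0,1]}\|_X=1$, so that $\|f\|_1\le\|f\|_X$. For a random variable on any probability space, $\|f\|_X$ means $\|f^*\|_X$, and it is infinite if $f^*\notin X$. The *fundamental function* of $X$ is $\varphi_X(t)=\|\chi_{[0,t]}\|_X$.

The dilation $\sigma_\tau f(t)=f(t/\tau)\chi_{[0,\tau]}(t)$ has norm at most $\max(1,\tau)$ in $X$. Put
$$p(X)=\inf\{p\ge1:\|\sigma_{e^{-p}}\|_{X\to X}\le1/e\}.$$
Then $p(L_p)=p$, and $p(X)<\infty$ exactly when the upper Boyd index of $X$ is finite.

Let $\Phi$ be increasing and convex, with $\Phi(0)=0$ and $\Phi(1)=1$. The Orlicz space $L_\Phi$ has norm $\inf\{a>0:\int_0^1\Phi(|f|/a)\le1\}$ and fundamental function $1/\Phi^{-1}(1/t)$.

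Let $\psi$ be nondecreasing and concave, with $\psi(0+)=0$ and $\psi(1)=1$. The Lorentz and Marcinkiewicz spaces have norms
$$\|f\|_{\Lambda(\psi)}=\int_0^1f^*\,d\psi,\qquad \|f\|_{M(\psi)}=\sup_{0<t\le1}\frac{\psi(t)}t\int_0^tf^*.$$
Both have fundamental function $\psi$.

Throughout, $C$ denotes a universal constant, and $\asymp$ denotes equivalence up to universal constants.

### 2.2. Tangent sequences and the decoupling property

Let $E\ne\{0\}$ be a separable Banach space, whose norm we write as $|\cdot|$. Let $(d_k)$ be an adapted $E$-valued sequence on $(\Omega,\mathbb P)$, and let $\mu_k(\omega,\cdot)$ be the conditional law of $d_k$ given $\mathcal F_{k-1}$. The *decoupled tangent sequence* $(e_k)$ consists of the coordinates on $\Omega\times E^{\mathbb N}$ under the measure
$$\mathbb P(d\omega)\bigotimes_k\mu_k(\omega,de_k).$$
We denote this extension of $\mathbb P$ by the same letter. The symbols $\mathbb P_\omega$ and $\mathbb E_\omega$ refer to integration with $\omega$ fixed, and $U,V$ are defined by (1). If $h_k(\omega,y)$ is measurable with respect to $\mathcal F_{k-1}\otimes\mathrm{Borel}(E)$, then $(h_k(\omega,e_k))$ is a decoupled version of $(h_k(\omega,d_k))$.

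We say that $E$ has the *decoupling property* if there is a least constant $\beta=\beta(E)<\infty$ such that
$$\mathbb E\Big|\sum_{k\le n}d_k\Big|^2\le\beta^2\,\mathbb E\Big|\sum_{k\le n}e_k\Big|^2$$
for all bounded $E$-valued martingale difference sequences on all probability spaces. Always $\beta\ge1$, and $\beta=1$ for $\mathbb R$ and for Hilbert spaces. All UMD spaces and $L_1$ have this property; see [19, 6].

We need the following well-known comparison of maxima:
$$\mathbb P(\sup_k|d_k|>t)\le4\,\mathbb P(\sup_k|e_k|>t)\le4\,\mathbb P(V>t/2).\tag{6}$$
To see it, put $p_k=\mu_k\{|y|>t\}$. The left side is at most
$$\mathbb P\Big(\sum p_k>1\Big)+\mathbb E\sum_kp_k\chi_{\{p_1+\dots+p_k\le1\}}\le2\,\mathbb E\min\Big(1,\sum p_k\Big),$$
while $\mathbb P_\omega(\sup|e_k|>t)\ge1-e^{-\sum p_k}\ge\frac12\min(1,\sum p_k)$.

### 2.3. The oscillation operator

It is convenient to use a logarithmic scale. Put $\hat f(u)=f^*(e^{-u})$ for $u\in\mathbb R$. This function is nondecreasing and vanishes for $u\le0$. Extend $f^\sharp$ by zero to $[1,\infty)$ and put $\hat f^\sharp(u)=f^\sharp(e^{-u})$. Definition (3) becomes
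$$\hat f^\sharp(u)=\sup\{\hat f(b)-\hat f(a):\ a<b,\ 2b-a\le u\}.$$
In particular, $f^\sharp$ is nonincreasing and $f^\sharp\le f^*$. Let $\varkappa(X)\in[1,\infty]$ be the least constant such that
$$\|f\|_X\le\varkappa(X)\,\|f^\sharp\|_X\quad\text{for all measurable }f.$$

**Lemma 1.** *For $u\in\mathbb R$, $\delta>0$ and $m\in\mathbb N$,*
$$\hat f(u)\le\hat f\big(u-(2^m-1)\delta\big)+m\,\hat f^\sharp(u+\delta).$$

*Proof.* The points $a_i=u-(2^i-1)\delta$ satisfy $2a_i-a_{i+1}=u+\delta$. Add the increments of $\hat f$ over $[a_{i+1},a_i]$ for $0\le i<m$. ∎

The following staircase functions will serve as test functions. For $r\in\mathbb N$ and $0<\ell\le u$, let
$$\hat f(v)=\#\{j\in\{0,\dots,r-1\}:\ v>u-2^{-j}\ell\}.$$
If $[a,b)$ contains three of the jump points, then $2b-a>u+2^{-r}\ell$. Hence
$$\hat f(u)=r,\qquad \hat f^\sharp(v)\le2\chi_{\{v>u-\ell\}}+r\chi_{\{v>u+2^{-r}\ell\}}.\tag{7}$$

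## 3. The oscillation operator and decoupling inequalities

In this section $E$ has the decoupling property and $\beta=\beta(E)$. We begin with an estimate at a fixed level of probability.

**Lemma 2.** *For every finite adapted $E$-valued sequence and every $h>0$,*
$$\mathbb P(U>23\beta h)\le14\,\mathbb P(V>h)+0.09.$$

*Proof.* We may take $h=1$. Let $n$ be the length of the sequence, and put
$$\pi_k(\omega)=\mathbb P_\omega\Big(\max_{j\le k}|e_1+\dots+e_j|>1\Big).$$
The sequence $(\pi_k)$ is predictable and nondecreasing. Set $d_k'=d_k\chi_{\{|d_k|\le2,\ \pi_k\le1/10\}}$, and define $e_k',U',V'$ accordingly. By Markov's inequality and (6),
$$\mathbb P(U\ne U')\le\mathbb P(\pi_n>1/10)+\mathbb P(\max|d_k|>2)\le14\,\mathbb P(V>1).$$

Fix $\omega$. The $e_k'$ are independent and bounded by $2$, and $\mathbb P_\omega(V'>1)\le1/10$. Stopping at the first passage above $t\ge0$ gives
$$\mathbb P_\omega(V'>t+4)\le\mathbb P_\omega(V'>t)\,\mathbb P_\omega(V'>1).$$
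Thus $\mathbb P_\omega(V'>1+4j)\le10^{-j-1}$ for $j\ge0$, and therefore $\mathbb E_\omega V'^2\le9$.

Put $m_k=\mathbb E(d_k'\mid\mathcal F_{k-1})=\mathbb E_\omega e_k'$. Then $|m_1+\dots+m_k|\le3$ for all $k$. The decoupling property gives
$$\mathbb E\Big|\sum(d_k'-m_k)\Big|^2\le\beta^2\,\mathbb E\Big|\sum(e_k'-m_k)\Big|^2\le36\beta^2.$$
By Doob's inequality, $\mathbb P(U'>20\beta+3)\le36/400$. ∎

The next theorem is the first main result. Its proof applies Lemma 2 under the measure conditioned on the rare event.

**Theorem 3.** *There are universal constants $C_1,C_2\ge1$ such that, for every adapted $E$-valued sequence and all $x,h\ge0$,*
$$\mathbb P(U>x+C_1\beta h)^2\le C_2\,\mathbb P(U>x)\,\mathbb P(V>h).\tag{8}$$
*If $V<\infty$ almost surely, then $U<\infty$ almost surely and*
$$U^\sharp(t)\le C_1\beta\,V^*(t/C_2),\qquad t>0.\tag{9}$$

*Proof.* By monotone convergence and homogeneity, we may assume that the sequence has finite length $n$ and that $h=1$. Write $G(x)=\mathbb P(U>x)$ and $H=\mathbb P(V>1)$. Put
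$$A=\{U>x+48\beta,\ \max|d_k|\le2\},\qquad B=\{U>x\}.$$
Let $T$ be the first $k$ with $|d_1+\dots+d_k|>x$, and let $T=n$ if there is no such $k$. Then $A\subset B\in\mathcal F_T$. Suppose that $\mathbb P(A)>0$, and set
$$Q=\mathbb P(\cdot\mid A),\qquad Z_k=\mathbb P(A\mid\mathcal F_k)/\mathbb P(A).$$

We first bound the entropy of the conditional laws after time $T$. Let $r_k=Z_k/Z_{k-1}$, with $r_k=1$ where $Z_{k-1}=0$. Choose an $\mathcal F_{k-1}\otimes\mathrm{Borel}(E)$-measurable function $\rho_k\ge0$ such that
$$\rho_k(\omega,d_k)=\mathbb E(r_k\mid\mathcal F_{k-1},d_k).$$
Then $\nu_k=\rho_k\mu_k$ is the conditional law of $d_k$ given $\mathcal F_{k-1}$ under $Q$. By Jensen's inequality, $Q$-almost surely,
$$\int\rho_k\ln\rho_k\,d\mu_k\le\mathbb E(r_k\ln r_k\mid\mathcal F_{k-1})=\mathbb E_Q(\ln r_k\mid\mathcal F_{k-1}).$$
Since $\{T<k\}\in\mathcal F_{k-1}$, summation gives
$$\mathbb E_Q\sum_{k>T}\int\rho_k\ln\rho_k\,d\mu_k\le\mathbb E_Q\ln\frac{Z_n}{Z_T}\le\ln\mathbb E_Q\frac{Z_n}{Z_T}\le\ln\frac{\mathbb P(B)}{\mathbb P(A)}.\tag{10}$$
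For the last step, note that $Z_n=1/\mathbb P(A)$ on $A$, and $\mathbb E_Q(1/Z_T)=\mathbb P(Z_T>0)\le\mathbb P(B)$.

Next, consider two probability measures on $\Omega\times E^n$:
$$R=Q(d\omega)\bigotimes_k\mu_k(\omega,de_k),\qquad \tilde Q=\Big(\prod_{k>T}\rho_k(\omega,e_k)\Big)R.$$
We have $R\le\mathbb P/\mathbb P(A)$. The relative entropy of $\tilde Q$ with respect to $R$ is the left side of (10).

Under $\tilde Q$, the sequence $(e_k\chi_{\{k>T\}})$ is the decoupled version of $(d_k\chi_{\{k>T\}})$, the latter taken under $Q$. The maximal partial sum of the first sequence is at most $2V$. On $A$ we have $|d_1+\dots+d_T|\le x+2$, so the maximal partial sum of the second sequence exceeds $46\beta$ with $Q$-probability one. Lemma 2, applied under $Q$ with $h=2$, yields
$$\tilde Q(V>1)\ge0.91/14>1/16.$$

For any event $S$, the relative entropy is at least $\tilde Q(S)\ln(1/R(S))-\ln2$. Taking $S=\{V>1\}$ and using (10), we obtain
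$$\frac H{\mathbb P(A)}\ge R(V>1)\ge\Big(\frac{\mathbb P(A)}{2\,\mathbb P(B)}\Big)^{16}.$$
Thus $\mathbb P(A)\le2G(x)^{16/17}H^{1/17}$, which is also true if $\mathbb P(A)=0$. By (6), $G(x+48\beta)\le\mathbb P(A)+4H$. Consequently,
$$G(x+48\beta)\le6\,G(x)^{16/17}H^{1/17}.\tag{11}$$
Indeed, this follows from the preceding bounds if $H\le G(x)$, and from monotonicity of $G$ otherwise.

If $H=0$, we are done. Otherwise put $y_j=G(x+48\beta j)/(6^{17}H)$. This sequence is nonincreasing, and (11) says that $y_{j+1}\le y_j^{16/17}$. Since $(16/17)^{12}<1/2$, we get $y_{12}\le y_0^{1/2}$. This is (8) with $C_1=576$ and $C_2=6^{17}$.

Letting $h\to\infty$ in (8) shows that $U$ is finite whenever $V$ is. Finally, for $t<s\le1$, take $x=U^*(s^2/t)$ and $h=V^*(t/C_2)$. Then (8) gives $\mathbb P(U>x+C_1\beta h)\le s$, that is,
$$U^*(s)-U^*(s^2/t)\le C_1\beta h.$$
This proves (9). ∎

The second main result shows that (9) is optimal for every distribution, simultaneously at all levels.

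**Theorem 4.** *There is a universal constant $C_3\ge1$ with the following property. For every measurable function $f$ on $[0,1]$ there is a real, adapted, conditionally symmetric sequence $(d_k)$, with almost surely finitely many nonzero terms, such that for all $t>0$*
$$\Big|\sum_kd_k\Big|^*(t)\ge f^*(e^5t),\qquad \Big(\sum_k|e_k|\Big)^*(t)\le5f^\sharp(t/C_3).$$
*If $f$ is bounded, then $(d_k)$ is a bounded martingale difference sequence.*

*Proof.* Let $\mathcal F_0$ be generated by disjoint events $\Omega_n$, $n\ge4$, with $\mathbb P(\Omega_n)=e^{-3n/4}$. These probabilities have sum less than one. Outside the union of the $\Omega_n$, set all $d_i$ equal to zero.

On $\Omega_n$, put $s_i=4^{-i}n$, and let $I\ge1$ be the largest index with $s_I\ge1$. For $1\le i\le I$, put
$$h_i=\hat f(n-s_i)-\hat f(n-s_{i-1}),\qquad q_i=e^{-3s_i/4}<1/2.$$
Given $\Omega_n$, let $\theta_1,\dots,\theta_I$ be independent, with $\theta_i$ taking each of the values $\pm1$ with probability $q_i$, and the value $0$ otherwise. Let $\mathcal F_i$ be generated by $\mathcal F_0$ and $\theta_1,\dots,\theta_i$. Define
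$$A_{n,i}=\Omega_n\cap\{\theta_1=\dots=\theta_{i-1}=1\}.$$
On $\Omega_n$, set $d_i=h_i\theta_i\chi_{A_{n,i}}$ for $i\le I$, and $d_i=0$ for $i>I$. Since $q_i=e^{-(s_i-s_{i+1})}$,
$$\mathbb P(A_{n,i})=e^{-(n-s_i)},\qquad1\le i\le I+1.$$

On $A_{n,I+1}$ we have $\sum d_i=\hat f(n-s_I)\ge\hat f(n-4)$, and this event has probability at least $e^{-n}$. Hence $|\sum d_i|^*(t)\ge\hat f(n-4)\ge f^*(e^5t)$ for $e^{-n-1}\le t<e^{-n}$. For $t\ge e^{-4}$ we have $f^*(e^5t)=0$. This proves the first estimate.

On $\Omega_n$ the decoupled sequence is $e_i=h_i\theta_i'\chi_{A_{n,i}}$, where $(\theta_i')$ is a conditionally independent copy of $(\theta_i)$. Suppose that $\sum|e_j|>0$, and let $i$ be the first index with $\theta_i'\chi_{A_{n,i}}\ne0$. There are two cases.

(a) If $\theta_i\ne1$, then $\sum|e_j|=h_i$, and the event $A_{n,i}\cap\{\theta_i'\ne0\}$ occurs. Put $b=n-s_i$.

(b) If $\theta_i=1$, then $\sum|e_j|\le h_i+\dots+h_I$, and the event $A_{n,i+1}\cap\{\theta_i'\ne0\}$ occurs. Put $b=n$.

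In either case the event named has probability at most $2e^{-b-s_i/2}$. Also, by Lemma 1 with $\delta=s_i/4$ and $m=5$,
$$\sum|e_j|\le\hat f(b)-\hat f(b-4s_i)\le5\hat f^\sharp(b+s_i/4).$$

Fix $v\in\mathbb R$. If $\sum|e_j|>5\hat f^\sharp(v)$, then $z=b+s_i/4-v$ is positive. Since $|n-v|\le z+s_i$,
$$e^{-b-s_i/2}=e^{-v}e^{-z-s_i/4}\le e^{-v}e^{-|n-v|/8}e^{-s_i/8}.$$
Summing over $n$, $i$ and the two cases, we obtain
$$\mathbb P\Big(\sum|e_j|>5\hat f^\sharp(v)\Big)\le4e^{-v}\sum_{n\ge4}e^{-|n-v|/8}\sum_{j\ge0}e^{-4^j/8}\le C_3e^{-v}.$$
This is the second estimate. ∎

The nonnegative sequence $(|d_k|)$ satisfies the same two estimates.

**Theorem 5.** *For every symmetric space $X$,*
$$D_X\asymp\varkappa(X).$$
*The same equivalence holds if (2) is restricted to conditionally symmetric sequences, or to nonnegative sequences. Moreover, every adapted $E$-valued sequence satisfies*
$$\|U\|_X\le C\beta(E)\,\varkappa(X)\,\|V\|_X.$$

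*Proof.* By (9),
$$\|U\|_X\le\varkappa(X)\|U^\sharp\|_X\le C_1C_2\,\beta\,\varkappa(X)\|V\|_X.$$
Conversely, given $f$, apply (2) to the sequence of Theorem 4, or to its absolute values. This gives
$$\|f\|_X\le e^5\|\sigma_{e^{-5}}f^*\|_X\le e^5\|U\|_X\le5e^5C_3D_X\|f^\sharp\|_X.\qquad∎$$

We can also solve the corresponding extremal problem for quantiles. Let $g\ge0$ be a finite nonincreasing function on $(0,\infty)$ that vanishes on $[1,\infty)$. Put
$$\mathcal Dg(t)=\inf_{j\ge0}\Big(g\big(te^{-2^j}\big)+\sum_{i>j}g\big(te^{2^i}\big)\Big).$$

**Theorem 6.** (i) *Every adapted $E$-valued sequence with $V<\infty$ almost surely satisfies*
$$U^*(t)\le3C_1\beta\,(\mathcal DV^*)(t/C_2),\qquad t>0.$$

(ii) *For every $g$ as above and every $t_0\in(0,1)$, there is a real martingale difference sequence such that*
$$V^*(t)\le10\,g(t/C_3)\ \text{ for all }t>0,\qquad U^*(e^{-7}t_0)\ge\mathcal Dg(t_0).$$

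*Proof.* (i) For any $f$, Lemma 1 gives
$$\hat f(u)-\hat f(u-2^{j+2})\le3\hat f^\sharp(u+2^j),\qquad \hat f(u-2^{i+1})-\hat f(u-2^{i+2})\le2\hat f^\sharp(u-2^i).$$
Add the second inequality over $i>j$ to the first, and take the infimum over $j$. This yields $f^*\le3\mathcal Df^\sharp$. Now take $f=U$ and use (9).

(ii) Write $\hat g(v)=g(e^{-v})$ and $u=\ln(1/t_0)$. Put $A_{-1}=0$, $A_0=\hat g(u+1)$, and
$$A_i=\min\big(A_{i-1}+\hat g(u-2^i),\ \hat g(u+2^i)\big),\qquad i\ge1.$$
This sequence is nondecreasing and eventually equal to $\mathcal Dg(t_0)$. With $v_i=u+2-2^i$, the numbers $\alpha_i=A_i-A_{i-1}$ satisfy $0\le\alpha_i\le\hat g(v_i)$. Define a bounded function $f$ by
$$\hat f(v)=\sum_{i\ge0}\alpha_i\chi_{\{v>v_i\}}.$$
Then $\hat f(u+2)=\mathcal Dg(t_0)$.

Suppose that $[a,b)$ contains exactly the points $v_i$ with $i_0\le i\le i_1$. Then $2b-a>2v_{i_0}-v_{i_1}\ge v_{i_0}$, so each of the corresponding $\alpha_i$ is at most $\hat g(2b-a)$. If $i_1\ge i_0+2$, then also $2b-a>u+2^{i_1-1}$, so that $A_{i_1-1}\le\hat g(2b-a)$. In every case,
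$$\hat f(b)-\hat f(a)\le2\hat g(2b-a).$$
Hence $f^\sharp\le2g$, and Theorem 4 completes the proof. ∎

**Corollary 7.** *For every adapted $E$-valued sequence, all $x,h\ge0$ and all $m\in\mathbb N$,*
$$\mathbb P(U>x+mC_1\beta h)\le\mathbb P(U>x)^{2^{-m}}\big(C_2\,\mathbb P(V>h)\big)^{1-2^{-m}}.\tag{12}$$
*If $V<\infty$ almost surely, then for $0<t<1$,*
$$U^*(t)\le C\beta\,\ln\ln(e^e/t)\;V^*(t/C).\tag{13}$$

*Proof.* Iterate (8) to obtain (12). For (13), take $j=0$ in the definition of $\mathcal D$ and use Theorem 6(i). ∎

**Remark 8.** Both estimates are optimal for real martingales. Apply Theorem 4 to the staircase (7) with $\ell=u$. We obtain
$$\mathbb P(U\ge r)\ge e^{-u-5},\qquad \mathbb P(V>10)\le C_3e^{-(1+2^{-r})u}.$$
Letting $u\to\infty$ with $r$ fixed shows that the exponent of $\mathbb P(V>h)$ in (12) cannot approach $1$ faster than exponentially in $m$. Taking $r=\lfloor\frac12\log_2u\rfloor$ shows that the iterated logarithm in (13) has the right order.

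## 4. The decoupling constant in classical symmetric spaces

By Theorem 5, it remains to estimate $\varkappa(X)$, which involves no probability.

**Proposition 9.** *If $X$ is $L_p$, $\Lambda(t^{1/p})$ or $M(t^{1/p})$, where $1\le p<\infty$, then $\varkappa(X)\le4$. For every symmetric space, $\varkappa(X)\le C\ln(p(X)+1)$.*

*Proof.* Iterating Lemma 1 with $m=1$ gives
$$f^*\le\sum_{j\ge0}\sigma_{e^{(1-j)\delta}}f^\sharp.$$
In the three spaces listed, $\|\sigma_\tau\|\le\tau^{1/p}$ for all $\tau>0$. Taking $\delta=p\ln2$ gives the constant $\sum_{j\ge0}2^{1-j}=4$.

If $p(X)<\infty$, take $p=2p(X)$, $\delta=1$ and $m=\lceil\log_2(p+1)\rceil$. Lemma 1 now gives
$$f^*\le m\sum_{j\ge0}\sigma_{e^{1-jp}}f^\sharp,$$
and $\|\sigma_{e^{1-jp}}\|\le e^{1-j}$. ∎

In particular, $\|U\|_p\le C\beta(E)\|V\|_p$ for all $p\ge1$. For $E=\mathbb R$ this is Hitczenko's theorem [11].

**Theorem 10.** *Let $X$ be a symmetric space and put $w(u)=1/\varphi_X(e^{-u})$ for $u\ge0$. If $D_X<\infty$, then there is $c\in(0,1)$ such that, for all $0<\ell\le u$,*
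$$w(u)\le2w(u-\ell)\quad\Longrightarrow\quad w(u+c\ell)\le w(u)/c.\tag{14}$$
*For $X=\Lambda(\psi)$ and $X=M(\psi)$, this condition is also sufficient.*

*Proof.* Suppose that $\varkappa=\varkappa(X)<\infty$, and fix an integer $r\ge8\varkappa$. If $w(u)\le2w(u-\ell)$, the staircase (7) gives
$$\frac r{w(u)}\le\|f\|_X\le\varkappa\|f^\sharp\|_X\le\frac{4\varkappa}{w(u)}+\frac{\varkappa r}{w(u+2^{-r}\ell)}.$$
Hence $w(u+2^{-r}\ell)\le2\varkappa\,w(u)$, and (14) holds with $c=2^{-r}$.

Now assume (14), with $\varphi_X=\psi$. Choose $0=u_0<u_1<\cdots$ such that $w(u_j)=2^j$. Fix integers $k,m$ with $2^k>1/c$ and $(2^m-1)c\ge1$. By (14),
$$u_j+c(u_j-u_{j-1})<u_{j+k}.$$
Lemma 1, with $\delta=c(u_j-u_{j-1})$, therefore gives
$$\hat f(u_j+v)\le\hat f(u_{j-1}+v)+m\hat f^\sharp(u_{j+k}+v),\qquad v\ge0.\tag{15}$$

For the Lorentz space, take $v=0$ and sum over $j$. Since $\hat f(0)=0$,
$$2^{-j}\hat f(u_j)\le m2^k\sum_{i=1}^j2^{i-j}\,2^{-(i+k)}\hat f^\sharp(u_{i+k}).$$
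The norm $\|f\|_{\Lambda(\psi)}$ is equivalent, within a factor $2$, to $\sum_{j\ge1}2^{-j}\hat f(u_j)$, and likewise for $f^\sharp$. Summing the last display over $j$ shows that $\varkappa(\Lambda(\psi))<\infty$.

For the Marcinkiewicz space, put
$$a_j(f)=\int_0^\infty\hat f(u_j+v)e^{-v}\,dv=e^{u_j}\int_0^{e^{-u_j}}f^*.$$
Then $\|f\|_{M(\psi)}$ is equivalent, within a factor $2$, to $\sup_{j\ge0}2^{-j}a_j(f)$. Integrating (15) and summing, we get
$$a_j(f)\le\|f\|_1+m\sum_{i=1}^ja_{i+k}(f^\sharp)\le\|f\|_1+m2^{j+k+1}\|f^\sharp\|_{M(\psi)}.$$
By Proposition 9, $\|f\|_1\le4\|f^\sharp\|_1\le4\|f^\sharp\|_{M(\psi)}$. Thus $\varkappa(M(\psi))<\infty$. ∎

**Theorem 11.** *The decoupling inequality holds in the Orlicz space $L_\Phi$ if and only if there is $L>1$ such that (5) holds for all sufficiently large $x$.*

*Proof.* Here $w(u)=\Phi^{-1}(e^u)$. For $x\ge2$, apply (14) with
$$u=\ln\Phi(x),\qquad \ell=\ln\Phi(x)-\ln\Phi(x/2).$$
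The conclusion is $\Phi(x/c)\ge\Phi(x)e^{c\ell}$, which is (5) with $L=1/c$.

Conversely, suppose that (5) holds for $x\ge x_0>0$. Increasing $L$, we may assume that $L=2^m-1$ for an integer $m$. With $\theta=2^{-m}$, condition (5) reads
$$\Phi(x)\le\Phi(x/2)^\theta\,\Phi(Lx)^{1-\theta}.$$
Put $G(x)=\mathbb P(U>x)$, $H(x)=\mathbb P(V>x)$ and $N=2mC_1$. By (12),
$$G(x)\le G(x/2)^\theta\big(C_2H(x/N)\big)^{1-\theta}.$$
Multiply these two estimates and use the weighted arithmetic–geometric mean inequality:
$$\Phi(x)G(x)\le\theta\,\Phi(x/2)G(x/2)+(1-\theta)\,C_2\Phi(Lx)H(x/N).$$
Sum over $x=2^jx_0$, $0\le j\le J$. After absorbing the first terms on the right, let $J\to\infty$. We obtain
$$\sum_{j\ge0}\Phi(2^jx_0)G(2^jx_0)\le\Phi(x_0)+C_2\sum_{j\ge0}\Phi(2^jLx_0)H(2^jx_0/N).$$
By convexity of $\Phi$, the last series is at most $2\,\mathbb E\Phi(LNV)$. The left side is at least $\mathbb E\Phi(U/2)-\Phi(x_0)$. Therefore
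$$\mathbb E\Phi(U/2)\le2\Phi(x_0)+2C_2\,\mathbb E\Phi(LNV).$$
Inequality (2) follows by homogeneity and convexity. ∎

**Remark 12.** Condition (5) holds for every $\Phi$ satisfying the $\Delta_2$ condition. It also holds whenever $\ln\Phi(e^y)$ is convex for large $y$. Thus decoupling holds in all the exponential spaces $\operatorname{Exp}L_q$, although these have the Kruglov property only for $q\le1$ [4].

On the other hand, put $x_j=2^{2^j}$ and
$$\Phi(x)=x+\sum_{j\ge1}x_{j-1}(x-x_j)_+.$$
On $[x_j,x_{j+1}]$, $j\ge1$, we have $\Phi(x)\le2x_{j-1}x\le2x^{3/2}$, while $\Phi(2x_j)\ge x_{j-1}x_j$. Hence $\Phi(2x_j)/\Phi(x_j)\to\infty$, but $\Phi(2Lx_j)/\Phi(2x_j)\le4L$ for each fixed $L$ and all large $j$. So decoupling fails in $L_\Phi$. This space contains $L_{3/2}$ and therefore has the Kruglov property [4]. Neither of the two properties implies the other.

## 5. A complement: Rosenthal's inequality for martingales

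Let $(d_k)_{k=1}^n$ be real martingale differences, and put
$$s_k=\Big(\sum_{j\le k}\mathbb E(d_j^2\mid\mathcal F_{j-1})\Big)^{1/2}.$$
Let $F$ be a sum of disjointly supported copies of the $d_k$ on $(0,\infty)$. Denote by $R_X$ the best constant in
$$\|U\|_X\le R_X\big(\|s_n\|_X+\|F^*\chi_{[0,1]}\|_X\big).$$
For $X=L_p$ this is Burkholder's inequality [5], and the order of the constant was found by Hitczenko [10]; see [13] for noncommutative martingales. The role of the Boyd indices in such inequalities is known from [14]; see also [2]. The classical good-$\lambda$ method gives the order of $R_X$ in general.

**Theorem 13.** *For every symmetric space $X$,*
$$R_X\asymp\frac{p(X)}{\ln(p(X)+1)},$$
*where the right side is infinite if $p(X)=\infty$.*

*Proof.* We use Freedman's inequality [8]. It implies that martingale differences bounded by $a$, whose conditional variances have sum at most $v$, have maximal partial sum exceeding $z$ with probability at most $2(ev/(az))^{z/a}$.

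Suppose that $p(X)<\infty$, and put $p=2p(X)$. Choose $y\le Cp/\ln(p+1)$ such that
$$2\big(e/(2y)\big)^{y/2}\le e^{-p}/2.$$
Fix $t\in(0,1)$, and set
$$x=U^*(e^pt),\qquad b=s_n^*(t/4)+F^*(t/4).$$
The event $\{s_n\le b,\ \max|d_k|\le b\}$ has probability at least $1-t/2$. If $b=0$, it follows that $U^*(t)=0$.

Suppose that $b>0$. Let $T$ be the first time at which the modulus of the partial sums exceeds $x$, and put
$$\xi_k=d_k\chi_{\{k>T,\ s_k\le b,\ |d_k|\le b\}}.$$
Since $\mathbb E(d_k\mid\mathcal F_{k-1})=0$,
$$\sum_k|\mathbb E(\xi_k\mid\mathcal F_{k-1})|\le b^{-1}\sum_k\chi_{\{s_k\le b\}}\mathbb E(d_k^2\mid\mathcal F_{k-1})\le b.$$
The centered $\xi_k$ are bounded by $2b$, and their conditional variances have sum at most $b^2$. Freedman's inequality, applied conditionally on $\mathcal F_T$, gives
$$\mathbb P\big(U>x+(y+2)b\big)\le t/2+\tfrac12e^{-p}\,\mathbb P(U>x)\le t.$$
In both cases, therefore,
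$$U^*(t)\le U^*(e^pt)+(y+2)\big(s_n^*(t/4)+F^*(t/4)\big).$$
Iterate this inequality and use $\|\sigma_{e^{-jp}}\|\le e^{-j}$. We obtain $R_X\le4(y+2)/(1-1/e)$.

For the lower bound, a single symmetric sign shows that $R_X\ge1/2$. Now let $1\le p<p(X)$. Choose $f$ with $\|f\|_X=1$ and $\|\sigma_{e^{-p}}f^*\|_X>1/e$. Let $n$ be the largest integer with $n\ln(2n)\le p$, so that $n\asymp p/\ln(p+1)$.

Take $d_k=f\theta_k$, $1\le k\le n$, where $f$ is $\mathcal F_0$-measurable. The $\theta_k$ are independent of each other and of $f$; they take each of the values $\pm1$ with probability $1/(2n)$, and vanish otherwise. Then $s_n=|f|$ and $F^*=f^*$. All the $\theta_k$ equal $1$ with probability $(2n)^{-n}\ge e^{-p}$. Hence
$$2R_X\ge\|U\|_X\ge n\,\|\sigma_{e^{-p}}f^*\|_X>n/e.$$
Let $p$ increase to $p(X)$. ∎

Thus the norm of the Kruglov operator, which governs independent sums [1], does not govern martingales. In $\operatorname{Exp}L_1$, for example, the Kruglov operator is bounded and decoupling holds, but $R_X=\infty$.
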